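\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\ovl}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{Overgroups of Chevalley groups in irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E(R)\le\GL_N(R)$ be the elementary Chevalley group over a commutative ring $R$ in the representation with highest weight $\lambda=\sum m_i\varpi_i$. Its overgroups have been conjectured to admit sandwich classification. We show that, for every root system, this is false for all but finitely many $\lambda$. Namely, if some $m_i\ge2$, then over a suitable Euclidean domain $E(R)$ is, modulo scalars, a proper free factor of an overgroup. If no $m_i$ equals $1$, this domain can be chosen to contain any given field of characteristic zero. In the opposite direction, we prove sandwich classification for all minuscule weights in rank at least two, over semilocal rings with $1/6$ and large residue fields.
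\end{abstract}

\maketitle

\section{Introduction}

Aschbacher's theorem \cite{Asch} distributes the maximal subgroups of finite classical groups among eight geometric classes and the class $\mathcal S$ of almost simple groups in irreducible representations. The programme of Nikolai Vavilov (see the survey \cite{VS}) seeks a counterpart of this theory over commutative rings. There maximality is lost, and the task becomes to find all overgroups of a given subgroup.

Much is known about the geometric classes. Block-diagonal subgroups were treated in \cite{BV}, and symplectic and orthogonal groups in \cite{VP1}, \cite{VP2}. Pavel Gvozdevsky settled the case of Levi subgroups of types $A_{l-1}\le D_l$, $D_5\le E_6$, $E_6\le E_7$ in \cite{G1}, and a wide class of subsystem subgroups in \cite{G2}.

The expected answer is a {\it sandwich classification}. Call an overgroup $F$ of a group $E$ {\it full} if it is generated by the $F$-conjugates of $E$. We say that the overgroups of $E$ admit sandwich classification if for each overgroup $H$ there is a full overgroup $F$ with
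$$
F\le H\le\Norm(F),
$$
where $\Norm$ stands for the normaliser. In the language of \cite{BB}, the subgroup $E$ is polynormal. This definition does not prescribe how the sandwiches are indexed.

Our subject is the class $\mathcal S$. Let $E(R)\le\GL_N(R)$ be the elementary Chevalley group in the representation with highest weight $\lambda=\sum m_i\varpi_i$. The general conjecture, as recorded by Roman Lubkov and Ilia Nekrasov in \cite{LN}, says that over any commutative ring every overgroup of $E(R)$ lies between a group $E(R)E_N(R,\mathbb A)$, given by a net of ideals $\mathbb A$, and its normaliser. For exterior powers, the lower bound was established in \cite{LN}. Symmetric powers form Problem~1 of \cite{L}. Sufficient conditions for a standard answer are given in \cite{LS}.

We prove the following; the precise statements are in Section~\ref{main}.

\begin{enumerate}
\item If no $m_i$ equals $1$, then over a suitable Euclidean domain containing any given field of characteristic zero, $E(R)$ and a transvection generate a free product modulo scalars. This covers a set of weights of density one, including all symmetric powers $S^m$, $m\ge2$, in every rank. So the conjecture cannot be repaired by inverting integers, by increasing the rank, or by enlarging the notion of a level.

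\item If some $m_i$ is at least $p$, then such free products, with a unipotent matrix in place of the transvection, exist in characteristic $p$. Thus sandwich classification over all commutative rings is possible only when all $m_i\in\{0,1\}$.

\item If $\lambda$ is minuscule and the rank is at least two, sandwich classification does hold over semilocal rings with $1/6$ and large residue fields. This includes all exterior powers and spinor representations, and the minimal representations of $E_6$ and $E_7$. The levels are Lie algebras, and in general one ideal does not determine them.
\end{enumerate}

We do not decide the case of minuscule weights over arbitrary rings. Nor do we decide the case of $\Q$-algebras when $\lambda$ is not minuscule and has a coefficient equal to~$1$.

The following earlier results are the closest to ours.

\begin{itemize}
\item Alexei Stepanov \cite{Step} used free products to produce nonstandard subgroups between $G(\Phi,K)$ and $G(\Phi,K[t])$. There the smaller group is bounded with respect to the degree. In our problem both groups are taken over the same ring.

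\item Danciger, Gu\'eritaud and Kassel \cite{DGK} answered a question going back to Nori by forming free products inside $\SL_N(\Z)$ from groups that preserve a properly convex domain. For irreducible representations of split groups, such a domain requires all $m_i$ to be even. Tsouvalas \cite{Ts} embedded free products of nonarchimedean discrete groups in linear groups of larger degree. We also use ping-pong. The new ingredient is a matrix coefficient of the prescribed representation that has no rational zeros at infinity (Section~\ref{aniso}).

\item Over algebraically closed fields, closed connected overgroups of irreducible subgroups were determined by Seitz \cite{Seitz}. Groups generated by quadratic unipotents over fields were studied by Bashkirov \cite{Bash1} and Timmesfeld \cite{Timm}. Our Lemma~\ref{dickson} is a semilocal version of Dickson's lemma and of its extension to infinite fields \cite{Bash2}. The use of Lie subalgebras and their stabilisers as levels and upper bounds is taken from \cite{G2}.
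\end{itemize}

\section{Basic notation}

\subsection{Root systems and Chevalley groups}

All rings of coefficients are commutative and unital. Let $\Phi$ be a reduced irreducible root system of rank $l$, with simple roots $\alpha_i$, fundamental weights $\varpi_i$ and highest root $\delta$. Let $G(\Phi,-)$ be the simply connected Chevalley--Demazure scheme. We write $x_\alpha(\xi)$ for its root elements, $X_\alpha$ for the root subgroups, and $E(\Phi,R)$ for the group they generate. Put $w_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$.

Over an infinite field $K$, the group $G(\Phi,K)$ is generated by the $X_{\pm\alpha_i}$, is perfect, and is simple modulo its centre. For these and other basic facts see \cite{St}.

\subsection{Representation $V$}

Fix a nonzero dominant weight $\lambda=\sum m_i\varpi_i$. Let $V$ be any admissible lattice in the irreducible module over $\Q$ with highest weight $\lambda$. Let $N$ be its rank and $\pi\colon G(\Phi,-)\to\GL_N$ the corresponding representation. We use a basis of weight vectors in which positive root elements are upper triangular and negative ones are lower triangular. Put
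$$
E(R)=\pi(E(\Phi,R)).
$$
An {\it overgroup} is a subgroup of $\GL_N(R)$ that contains $E(R)$.

For a dominant weight $\mu$, the {\it Weyl lattice} $V_\mu$ is generated from a highest weight vector $u$ by the divided powers of root vectors. These are the coefficients of the polynomials $x_\alpha(\xi)$. Hence for an infinite field $K$ the orbit $G(\Phi,K)u$ spans $V_\mu\otimes K$.

\subsection{Group theoretic notation}

\begin{itemize}
\item We write ${}^gx=gxg^{-1}$. In a group $[x,y]=xyx^{-1}y^{-1}$, and in a matrix Lie algebra $[x,y]=xy-yx$.

\item A bar over a linear group denotes its image modulo scalar matrices.

\item Let $R$ be a domain. A {\it free partner} of $E(R)$ is a unipotent matrix $\tau\ne1$ in $\GL_N(R)$ such that $\ovl{E(R)}$ and $\ovl{\langle\tau\rangle}\cong\langle\tau\rangle$ generate their free product.
\end{itemize}

We use the classical ping-pong lemma in the following form.

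\begin{lem}\label{pp}
Let a group act on a set with disjoint nonempty subsets $X$ and $Y$, and let $A$, $B$ be its subgroups, with $|B|\ge3$. If all nontrivial elements of $A$ map $X$ into $Y$, and all nontrivial elements of $B$ map $Y$ into $X$, then $\langle A,B\rangle=A*B$.
\end{lem}

\subsection{Matrices}

For a field $K$, the degree is extended to $K(t)$ by $\deg(P/Q)=\deg P-\deg Q$, with $\deg0=-\infty$. The degree of a matrix is the maximum of the degrees of its entries. The {\it leading coefficient} of a polynomial matrix $h$ is its coefficient at $t^{\deg h}$. If $h\in\SL_n(K[t])$ is not constant, then its leading coefficient is nonzero and singular.

A {\it transvection} over a domain is a matrix $1+\zeta$, where $\zeta$ has rank one and $\zeta^2=0$. Elementary transvections are denoted by $t_{ij}(\xi)$.

\subsection{Minuscule representations}\label{minus}

In this subsection $l\ge2$, the weight $\lambda$ is minuscule, and $6\in R^*$. Thus all weights $\mu$ of $V$ have multiplicity one, $\langle\mu,\alpha^\vee\rangle\in\{0,\pm1\}$ for all roots $\alpha$, and $x_\alpha(\xi)$ acts as $1+\xi e_\alpha$ with $e_\alpha^2=0$. We omit $\pi$ and put $h_\alpha=[e_\alpha,e_{-\alpha}]$.

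Split the weights into three blocks according to the value $1,0,-1$ of $\langle\mu,\delta^\vee\rangle$. The outer blocks have the same size $r$. Identifying them by means of $e_\delta$, we get
$$
e=e_\delta=\begin{pmatrix}0&0&1\\0&0&0\\0&0&0\end{pmatrix},\qquad
f=e_{-\delta}=\begin{pmatrix}0&0&0\\0&0&0\\1&0&0\end{pmatrix},\qquad
w_\delta=\begin{pmatrix}0&0&1\\0&1&0\\-1&0&0\end{pmatrix}.
$$
The group $E_\delta=\langle X_\delta,X_{-\delta}\rangle$ contains $w_\delta$ and the matrices $d(\eps)=\diag(\eps,1,\eps^{-1})$, $\eps\in R^*$. It centralises $d(-1)$.

The Lie algebra $\g=M_N(R)$ is the direct sum of the eigenspaces $\g_i$, $-2\le i\le2$, of $\ad h_\delta$. Lie subalgebras are understood to be $R$-submodules. Since $6\in R^*$, a subalgebra $\sigma$ containing $h_\delta$ is the sum of its components $\sigma_i=\sigma\cap\g_i$.

Let $U^\pm$ be the groups of upper and lower block unitriangular matrices. The map $\exp z=1+z+z^2/2$ is a bijection from $\g_{\pm1}\oplus\g_{\pm2}$ onto $U^\pm$, and on each of these two modules $\exp z\exp z'=\exp(z+z'+\frac12[z,z'])$. Matrix multiplication gives
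\begin{gather}
{}^{1+x}y=y+[x,y]-xyx\qquad\text{if }x^2=0,\label{sq}\\
{}^{\exp z}y=\sum_{n=0}^4\frac{(\ad z)^ny}{n!},\qquad {}^{\exp z}h_\delta=h_\delta-iz\qquad\text{if }z\in\g_i,\ i\ne0,\label{ad}\\
{}^{w_\delta}e=-f,\qquad {}^{w_\delta}z=[z,f]\qquad\text{if }z\in\g_1.\label{weyl}
\end{gather}

\section{Preliminary lemmas}

\begin{lem}\label{partner}
Let $R$ be a domain, let $\tau$ be a free partner of $E(R)$, and put $H=\langle E(R),\tau\rangle$. Then:
\begin{enumerate}
\item there is no full overgroup $F$ with $F\le H\le\Norm(F)$;
\item every triangular matrix in $H$ belongs to $E(R)$, although $H$ does not normalise $E(R)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $E=E(R)$. A group $F$ as in (1) must be the normal closure of $E$ in $H$. Then $\ovl F$ is the free product of the groups ${}^c\ovl E$, $c\in\langle\tau\rangle$. It has a nontrivial quotient in which $\ovl E$ dies, so $F$ is not full.

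Suppose that the image of $g\in H$ lies outside $\ovl E$. By the normal form in a free product, $\ovl E$ and ${}^g\ovl E$ generate their free product. In particular, $g$ does not normalise $E$. If $g$ were, say, upper triangular, then $\pi(X_\delta)$ and ${}^g\pi(X_\delta)$ would generate a nilpotent group, whereas a free product of two nontrivial groups has trivial centre.

It remains to see that the scalar matrices of $H$ lie in $E$. This holds because the isomorphism $\ovl E*\langle\tau\rangle\to\ovl H$ factors through a surjection onto $H/(E\cap R^*)$.
\end{proof}

Thus a free partner rules out both sandwich classification and the description by nets of ideals.

\begin{lem}\label{diag}
Let $k$ be a field, let $y_1,\ldots,y_n$ be independent variables, and let $d\ge2$. The form $\sum y_jx_j^d$ has no nontrivial zero over $k(y_1,\ldots,y_n)$.
\end{lem}
\begin{proof}
We may take the $x_j$ to be polynomials. In the lexicographically leading monomial of a nonzero term $y_jx_j^d$, the variable $y_j$ is the only one whose exponent is not divisible by $d$. So these monomials are distinct.
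\end{proof}

\begin{lem}\label{roots}
The roots not orthogonal to $\delta$ span $\Q\Phi$. Every root orthogonal to $\delta$ is the reflection of one of them in another.
\end{lem}
\begin{proof}
Their span is invariant under the reflections in these roots and under the reflections that fix $\delta$. Since $\Phi$ is irreducible, it is the whole space. Given $\alpha\perp\delta$, we can therefore find a root $\beta$ orthogonal to neither $\alpha$ nor $\delta$. The reflection of $\alpha$ in $\beta$ is not orthogonal to~$\delta$.
\end{proof}

\section{Level computation}

Here we keep the assumptions of Subsection~\ref{minus}. A {\it level} is a Lie subalgebra $\sigma\le\g$ that contains all $e_\alpha$ and satisfies $[\sigma,\sigma]=\sigma$. For a level $\sigma$ put
$$
E(\sigma)=\langle\exp z\colon z\in\sigma_i,\ i\ne0\rangle,\qquad
S(\sigma)=\{g\in\GL_N(R)\colon{}^g\sigma=\sigma\}.
$$
For an overgroup $H$, let $\lev(H)$ be the $R$-span of the matrices ${}^ge$, $g\in H$.

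More generally, let $E_\delta\le H\le\GL_N(R)$. A {\it root set} for $H$ is a set $\X\sub\g$ that contains $e$, is invariant under conjugation by $H$, and consists of matrices $x$ with $x^2=0$ and $1+Rx\sub H$. The $H$-conjugates of $e$ are an example. Applying \eqref{sq} to $x$ and $-x$, we see that the span of a root set is a Lie subalgebra. By \eqref{weyl} it contains $f$, and hence $h_\delta$.

\begin{lem}\label{level}
\begin{enumerate}
\item For any overgroup $H$, the algebra $\lev(H)$ is a level.
\item A level $\sigma$ is generated as a Lie algebra by the $\sigma_i$ with $i\ne0$.
\item For any level $\sigma$ we have $E(R)\le E(\sigma)\le S(\sigma)$ and $\lev(E(\sigma))=\lev(S(\sigma))=\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that a subalgebra contains all $e_\beta$ with $\beta\not\perp\delta$. By \eqref{ad} it is invariant under the corresponding $w_\beta$, so by Lemma~\ref{roots} it contains all $e_\alpha$. Similarly, the groups $X_\beta$ with $\beta\not\perp\delta$ generate $E(R)$.

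(1) By \eqref{sq} with $x=\pm e_\beta$, the algebra $\lev(H)$ contains $[h_\delta,e_\beta]=\langle\beta,\delta^\vee\rangle e_\beta$. Hence it contains all $e_\alpha$. It is perfect because it is spanned by conjugates of $e=\frac12[h_\delta,e]$.

(2) The subalgebra $\sigma'$ generated by these components is normalised by $\sigma_0$, so it is an ideal of $\sigma$. It contains all $e_\alpha$, and hence all $h_\alpha$. The operator $\ad h_\alpha$ multiplies the matrix unit in position $(\mu,\nu)$ by $\langle\mu-\nu,\alpha^\vee\rangle\in\{0,\pm1,\pm2\}$. Therefore
$$
\prod_{\alpha\in\Phi}\bigl(1-(\ad h_\alpha)^2\bigr)\bigl(1-\tfrac14(\ad h_\alpha)^2\bigr)
$$
is the projection onto the diagonal matrices. So every element of $\sigma$ is congruent modulo $\sigma'$ to a diagonal matrix. The algebra $\sigma/\sigma'$ is thus Abelian and perfect, that is, zero.

(3) The first inclusion follows from the opening remark, and the second from \eqref{ad}. Hence $\lev(E(\sigma))\sub\lev(S(\sigma))\sub\sigma$. By the second formula in \eqref{ad}, the algebra $\lev(E(\sigma))$ contains $\sigma_i$ for $i\ne0$. Now apply (2).
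\end{proof}

\section{The statement of the main results}\label{main}

In the first two theorems $\Phi$ and the lattice $V$ are arbitrary.

\begin{thm}\label{zero}
Assume that no coefficient $m_i$ of $\lambda$ equals $1$. Then there are a number $n$ and a transvection $\tau\in\SL_N(\Z[x_1,\ldots,x_n,t])$ with the following property. For every field $k$ of characteristic zero and every ring $R$ with
$$
\Z[x_1,\ldots,x_n,t]\sub R\sub k(x_1,\ldots,x_n)[t],
$$
the matrix $\tau$ is a free partner of $E(R)$. In particular, the overgroups of $E(R)$ do not admit sandwich classification.
\end{thm}

\begin{thm}\label{charp}
Let $p$ be a prime, and assume that $m_i\ge p$ for some $i$. Then $E(K[t])$ has a free partner for some field $K$ of rational functions over $\F_p$. In particular, the overgroups of $E(K[t])$ do not admit sandwich classification.
\end{thm}

Taking for $p$ the least prime not dividing $c$, we obtain the following.

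\begin{cor}
Fix $\Phi$ and an integer $c\ge1$. There are only finitely many $\lambda$ such that the overgroups of $E(R)$ admit sandwich classification for all rings $R$ with $c\in R^*$. For $c=1$, every such $\lambda$ has all $m_i\in\{0,1\}$.
\end{cor}

\begin{thm}\label{semilocal}
Let $l\ge2$, and let $\lambda$ be minuscule. Let $R$ be a semilocal ring with $6\in R^*$, each of whose residue fields has more than $2N$ elements. Then for every overgroup $H$ of $E(R)$ there is a unique level $\sigma$ such that
$$
E(\sigma)\le H\le\Norm(E(\sigma)).
$$
Moreover, for every level $\sigma$ the group $E(\sigma)$ is full, and $\Norm(E(\sigma))=S(\sigma)$.
\end{thm}

If $R$ contains $\Q$, the levels are easy to list. Since the weights of $V$ have multiplicity one, $\mathfrak{sl}_N(\Q)$ is a sum of pairwise nonisomorphic nontrivial absolutely irreducible modules $\mathfrak a_1,\ldots,\mathfrak a_s$ over the Chevalley algebra, which we take to be $\mathfrak a_1$. By the density theorem, the levels are exactly the sums $\bigoplus I_j\otimes\mathfrak a_j$, where the $I_j$ are ideals of $R$, $I_1=R$, and
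$$
I_iI_j\sub I_k\quad\text{whenever}\quad\mathfrak a_k\sub[\mathfrak a_i,\mathfrak a_j].
$$
For the $m$th exterior power of $\SL_n$, $n\ge2m$, we have $s=m$. Over $\Q[\eps]/(\eps^2)$ this gives more than $2^{m-1}$ levels, while the ring has three ideals. Since an overgroup and its normaliser have the same level (Corollary~\ref{normlev} below), the description by one ideal proposed in \cite{LN} for $n\ge3m$ has to be refined when $m\ge3$.

\section{Construction of free products}

\begin{prop}\label{free}
Let $K_0$ be an infinite field. Let $v$ be a nonzero column and $\eta$ a nonzero row of length $n$ over $K_0$, with $\eta v=0$. There is a matrix $\zeta\in M_n(K_0[t])$ of rank one, with $\zeta^2=0$, that has the following property. Let $K\supseteq K_0$ be a field, and let $C\le\GL_n(K[t])$ be a group such that
\begin{equation}\label{proper}
\deg(\eta hv)=\deg h\qquad\text{for all nonconstant }h\in C.
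\end{equation}
Then the images of $C$ and of $T=1+K\zeta$ in $\PGL_n(K(t))$ generate their free product.
\end{prop}
\begin{proof}
We first perturb $v$ and $\eta$ in order to control constant matrices as well. Every nilpotent matrix of rank one is proportional to an $\SL_n(K_0)$-conjugate of $v\eta$. So there are $b_1,\ldots,b_m\in\SL_n(K_0)$ such that the matrices $b_iv\eta b_i^{-1}$ span $\mathfrak{sl}_n(K_0)$.

Take distinct $t_1,\ldots,t_m\in K_0^*$. There is $b\in\SL_n(K_0[t^{-1}])$ with $b(\infty)=1$ and $b(t_i)=b_i$. Indeed, write each $b_i$ as a product of elementary transvections, multiply their parameters by the Lagrange polynomial in $t^{-1}$ that equals $1$ at $t_i$ and vanishes at $\infty$ and at the other points, and take the product over $i$. Put
$$
v'=bv,\qquad\eta'=\eta b^{-1}.
$$
Both have degree $0$, they differ from $v$ and $\eta$ by terms of negative degree, and $\eta'v'=0$. Choose $d\ge0$ such that $t^dv'\eta'$ is polynomial in $t$, and put $\zeta=t^{2d+1}v'\eta'$.

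We claim that
\begin{equation}\label{almost}
\deg(\eta'hv')\ge\deg h-d\qquad\text{for all nonscalar }h\in C.
\end{equation}
For nonconstant $h$ this follows from \eqref{proper}. For constant $h$, the function $\eta'hv'=\tr(hv'\eta')$ is a polynomial in $t^{-1}$ of degree at most $d$. If it vanished at all $t_i$, then $h$ would be orthogonal to $\mathfrak{sl}_n(K)$ under the trace form, and so scalar. This proves \eqref{almost}.

In the projective space over $K(t)$ consider the sets
$$
X=\{[v'+x]\colon\deg x<-d\},\qquad Y=\{[x]\colon\deg(\eta'x)\ge\deg x-d\}.
$$
They are nonempty, and they are disjoint because $\eta'v'=0$. If $h\in C$ is nonscalar and $\deg x<-d$, then $\deg(\eta'hx)<\deg h-d$, and \eqref{almost} gives
$$
\deg\bigl(\eta'h(v'+x)\bigr)\ge\deg h-d\ge\deg\bigl(h(v'+x)\bigr)-d.
$$
Thus $hX\sub Y$. If $[x]\in Y$ and $c\in K^*$, then $(1+c\zeta)x$ is proportional to
$$
v'+\frac{x}{c\,t^{2d+1}\,\eta'x},
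$$
and the second summand has degree at most $-d-1$. Thus $(1+c\zeta)Y\sub X$, and Lemma~\ref{pp} applies.
\end{proof}

\section{The proof of Theorem~\ref{charp}}

Write $\lambda=\lambda^0+p\lambda^1$, where the coefficients of $\lambda^0$ lie between $0$ and $p-1$. By assumption $\lambda^1\ne0$. Let $L(\mu)$ denote the simple module over $\F_p$ with highest weight $\mu$. The module $V\otimes\F_p$ has $L(\lambda)$ as a composition factor. Steinberg's tensor product theorem \cite[II.3.16--17]{Jan} says that
$$
L(\lambda)\cong L(\lambda^0)\otimes L(\lambda^1)^{[1]},
$$
where $[1]$ is the Frobenius twist. Let $n=\dim L(\lambda^1)\ge2$, let $K=\F_p(x_2,\ldots,x_n,y_2,\ldots,y_n)$, and put
$$
v=(1,x_2,\ldots,x_n)^T,\qquad\eta=\Bigl(-\sum x_iy_i,\ y_2,\ldots,y_n\Bigr).
$$
Then $\eta v=0$.

Let $C\le\SL_n(K[t])$ be the image of $E(\Phi,K[t])$ acting on $L(\lambda^1)^{[1]}$. We check \eqref{proper}. The leading coefficient $M$ of a nonconstant $h\in C$ is a nonzero singular matrix over $K^p$. Suppose that $\eta Mv=0$. The derivation $\partial/\partial y_i$ kills $M$ and $v$, so $(Mv)_i=x_i(Mv)_1$ for all $i\ge2$. In other words, $Mv=cv$ with $c\in K$. Take a nonzero row $\theta$ over $K^p$ with $\theta M=0$. The coordinates of $v$ are linearly independent over $K^p$, so $\theta v\ne0$ and $c=0$. For the same reason $Mv=0$ forces $M=0$, a contradiction.

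Let $\zeta$ be given by Proposition~\ref{free}. In a basis adapted to a composition series of $V\otimes\F_p$, let $\tau$ be the block-diagonal matrix that equals $1\otimes(1+\zeta)$ on $L(\lambda)$ and $1$ on the other factors. Every element of $H=\langle E(K[t]),\tau\rangle$ preserves the series and acts on $L(\lambda)$ as some $g_0\otimes g_1$. Taking the class of $g_1$ defines a homomorphism $\ovl H\to\PGL_n(K(t))$.

This homomorphism is injective on $\ovl{E(K[t])}$. Indeed, an element of $G(\Phi,K(t))$ that is scalar on $L(\lambda^1)^{[1]}$ is central, and hence scalar on $V$. It is also injective on $\langle\tau\rangle$. By Proposition~\ref{free}, the composite
$$
\ovl{E(K[t])}*\langle\tau\rangle\to\ovl H\to\PGL_n(K(t))
$$
is injective. So $\tau$ is a free partner, and Lemma~\ref{partner} completes the proof.\qed

\section{An anisotropic matrix coefficient}\label{aniso}

In this section and the next one, no $m_i$ equals $1$. Renumber the simple roots so that $m_1,\ldots,m_s\ge2$ and the remaining coefficients vanish. Fix a prime $p$ dividing $m_1$, and write $\lambda=\sum_{i=1}^sd_i\mu_i$, where
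$$
d_1=p,\quad\mu_1=\frac{m_1}{p}\varpi_1,\qquad d_i=m_i,\quad\mu_i=\varpi_i\quad(2\le i\le s).
$$
All $d_i$ are at least $2$. Let $W_i=V_{\mu_i}$ be the Weyl lattice, with a fixed basis and a highest weight vector $u_i$. The element $w=w_{\alpha_1}$ fixes $u_2,\ldots,u_s$. Take independent variables $y=(y_{ij})$, and define a form on $W_i$ by
$$
Q_i(x)=\sum_jy_{ij}x_j^{d_i}.
$$

Let $M=(M_1,\ldots,M_s)$, where $M_i$ is an endomorphism of $W_i$, and let $g$ be a point of $G(\Phi,-)$, all over some $\Z[y]$-algebra. Put
\begin{align*}
D_g(M_1)&=Q_1(gwu_1)\,Q_1(M_1gu_1)-Q_1(gu_1)\,Q_1(M_1gwu_1),\\
\Psi_g(M)&=D_g(M_1)\prod_{i=2}^sQ_i(M_igu_i).
\end{align*}
The polynomial $\Psi_g$ is homogeneous of degree $d_i$ in $M_i$, and $\Psi_g(1,\ldots,1)=0$. In characteristic $p$ the forms $Q_1$ and $D_g$ are additive.

Call a tuple $M$ over a field a {\it boundary tuple} if all $M_i$ are nonzero and $\det M_1=0$. Our aim is a linear combination of the $\Psi_g$ that vanishes at no boundary tuple. We find it modulo $p$, where all rational zeros of each $\Psi_g$ turn out to be multiple. Let $z$ be one more variable.

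\begin{lem}\label{common}
There are $g_0,\ldots,g_J\in E(\Phi,\Z[z])$ with the following property. For any field $k$ of characteristic $p$ and any boundary tuple $M$ over $\kappa=k(z,y)$, we have $\Psi_{g_j}(M)\ne0$ for some $j$.
\end{lem}
\begin{proof}
We first show that the regular function $g\mapsto\Psi_g(M)$ is nonzero. The ring of regular functions on $G(\Phi,-)$ over $\kappa$ is a domain, so we may treat the factors separately. By Lemma~\ref{diag}, the forms $Q_i$ have no nontrivial zeros over $\kappa$. For $i\ge2$, the orbit of $u_i$ spans $W_i\otimes\kappa$ and $M_i\ne0$. Hence $Q_i(M_igu_i)\ne0$ for some $g$.

Suppose that $D_g(M_1)=0$ for all $g\in G(\Phi,\kappa)$. Then the function
$$
\varphi(g)=Q_1(M_1gu_1)/Q_1(gu_1)
$$
on $G(\Phi,\kappa)$ satisfies $\varphi(gw)=\varphi(g)$. It is also right invariant under $X_{\alpha_1}$ and under $X_{\pm\alpha_i}$ for $i\ne1$, because these groups fix $u_1$. Together with $w$ they generate $G(\Phi,\kappa)$, so $\varphi$ is a constant $c$. Since $Q_1$ is additive and homogeneous, and the orbit of $u_1$ spans $W_1\otimes\kappa$, we get
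$$
Q_1(M_1x)=c\,Q_1(x)\qquad\text{for all }x\in W_1\otimes\kappa.
$$
A nonzero $x$ in the kernel of $M_1$ gives $c=0$. Then $M_1=0$, a contradiction.

All the functions $g\mapsto\Psi_g(M)$ are polynomials of bounded degree in the matrix entries of $g$ on the $W_i$. So they lie in $\mathcal F\otimes\kappa$, where $\mathcal F$ is a finite-dimensional space of regular functions over $\F_p$ that depends neither on $k$ nor on $M$. The group $E(\Phi,\F_p[z])$ is Zariski dense over $\F_p(z)$, since its closure contains the root subgroups. Hence evaluation at finitely many of its elements is injective on $\mathcal F\otimes\F_p(z)$, and then also on $\mathcal F\otimes\kappa$. Lift these elements to $E(\Phi,\Z[z])$.
\end{proof}

Write $\Psi_j=\Psi_{g_j}$. Take new variables $a=(a_1,\ldots,a_J)$ and put
$$
\Psi=\Psi_0+a_1\Psi_1+a_1a_2\Psi_2+\dots+a_1\cdots a_J\Psi_J.
$$
This polynomial has coefficients in $\Z[z,y,a]$.

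\begin{prop}\label{nozero}
Let $k$ be a field of characteristic $p$ or $0$. Then $\Psi(M)\ne0$ for every boundary tuple $M$ over $k(z,y,a)$.
\end{prop}
\begin{proof}
{\bf Case 1}. The characteristic is $p$.

Put $\kappa_j=k(z,y,a_{j+1},\ldots,a_J)$. Define $\Psi^{(J)}=\Psi_J$ and $\Psi^{(j)}=\Psi_j+a_{j+1}\Psi^{(j+1)}$, so that $\Psi^{(0)}=\Psi$. Consider the statement
\begin{itemize}
\item[$(*_j)$] the polynomials $\Psi_0,\ldots,\Psi_{j-1},\Psi^{(j)}$ vanish at a common boundary tuple over $\kappa_j$.
\end{itemize}
We must disprove $(*_0)$. By Lemma~\ref{common}, $(*_J)$ is false. So it suffices to deduce $(*_{j+1})$ from $(*_j)$.

Let $M$ be as in $(*_j)$, and write $b=a_{j+1}$. Scale each $M_i$ so that it is a matrix over $\kappa_{j+1}[b]$ with nonzero constant term $M_i^0$. Then $M^0$ is a boundary tuple over $\kappa_{j+1}$. Setting $b=0$ in the equations gives $\Psi_0(M^0)=\dots=\Psi_j(M^0)=0$.

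In particular, one of the factors of $\Psi_j$ vanishes at $M^0$. If $D_{g_j}(M_1^0)=0$, then by additivity $D_{g_j}(M_1)=D_{g_j}(M_1-M_1^0)$ is divisible by $b^p$. If $Q_i(M_i^0g_ju_i)=0$, then $M_i^0g_ju_i=0$ by Lemma~\ref{diag}, so $Q_i(M_ig_ju_i)$ is divisible by $b^{d_i}$. In both cases $b^2$ divides $\Psi_j(M)$. Now the equation
$$
\Psi_j(M)+b\,\Psi^{(j+1)}(M)=0
$$
gives $\Psi^{(j+1)}(M^0)=0$, which proves $(*_{j+1})$.

{\bf Case 2}. The characteristic is $0$.

Extend the $p$-adic valuation of $\Q$ to $k$, and let $k'$ be the residue field. The Gauss extension of this valuation to $k(z,y,a)$ has residue field $k'(z,y,a)$. Suppose that $\Psi(M)=0$. Divide each $M_i$ by an entry of least valuation and pass to the residue field. We obtain a boundary tuple at which $\Psi$ vanishes, contrary to Case 1.
\end{proof}

\section{Finishing the proof of Theorem~\ref{zero}}

Let $x_1,\ldots,x_n$ be the variables $z,y,a$, and put $K_0=\Q(z,y,a)$. Let
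$$
W=\bigotimes_{i=1}^sW_i^{\otimes d_i},\qquad u=\bigotimes_{i=1}^su_i^{\otimes d_i}.
$$
The vector $u$ is a highest weight vector of weight $\lambda$. We identify $V\otimes\Q$ with the submodule of $W\otimes\Q$ that it generates. There is a linear functional on $W\otimes K_0$ that takes $\bigotimes\xi_i^{\otimes d_i}$ to $\prod Q_i(\xi_i)$. Let $\eta$ be its restriction to $V\otimes K_0$. Put
$$
v=\sum_{j=0}^Ja_1\cdots a_j\bigl(Q_1(g_jwu_1)\,g_ju-Q_1(g_ju_1)\,g_jwu\bigr)\in V\otimes K_0.
$$

Let $k$ be a field of characteristic zero, and let $K=k(z,y,a)$. For $h\in G(\Phi,K[t])$, denote by $h_i$ its matrix on $W_i$. Since $w$ fixes $u_2,\ldots,u_s$, we have
\begin{equation}\label{coef}
\eta\,\pi(h)\,v=\Psi(h_1,\ldots,h_s).
\end{equation}
In particular, $\eta v=0$.

Suppose that $\pi(h)$ is not constant. Then $h_1$ is not constant. Otherwise $h(0)^{-1}h$ would be a morphism from the affine line to the finite kernel of the representation on $W_1$, and so would be trivial. Hence the leading coefficients $M_i$ of the $h_i$ form a boundary tuple.

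Put $d=\sum d_i\deg h_i$. The coefficient of $t^d$ in \eqref{coef} is $\Psi(M)$, which is nonzero by Proposition~\ref{nozero}. On the other hand, $\pi(h)$ is the restriction of $\bigotimes h_i^{\otimes d_i}$ to a subspace defined over $\Q$. Therefore
$$
d\le\deg(\eta\,\pi(h)\,v)\le\deg\pi(h)\le d.
$$
Thus $v$ and $\eta$ are nonzero, and $C=E(K[t])$ satisfies \eqref{proper}.

Let $\zeta\in M_N(K_0[t])$ be given by Proposition~\ref{free}; it does not depend on $k$. Choose $c\in K_0^*$ such that $c\zeta$ has entries in $\Z[z,y,a,t]$. Then $\tau=1+c\zeta$ is a free partner of $E(K[t])$, and hence of $E(R)$ for each ring $R$ in the statement. The last assertion is Lemma~\ref{partner}.\qed

\section{Extraction of unipotent elements}

From now on the hypotheses of Theorem~\ref{semilocal} are in force. Note that $N\ge3$ and $2r\le N$. The Chinese remainder theorem and the bound on the residue fields give the following principle.
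\begin{itemize}
\item[(U)] If a polynomial over $R$ has degree at most $2N$ in each variable and is nonzero modulo each maximal ideal, then it takes an invertible value.
\end{itemize}
For example, given $\xi\in R$, choose $c$ with $c(4c^2+\xi)(4c^2-\xi)\in R^*$. Then
$$
\xi=\Bigl(c+\frac{\xi}{4c}\Bigr)^2-\Bigl(c-\frac{\xi}{4c}\Bigr)^2,
$$
so the squares of units generate $R$ additively.

\subsection{Two opposite root subgroups}

\begin{lem}\label{dickson}
Let $\chi\in R[X]$ be monic of degree $r$, with $\chi(0)\in R^*$. Let $B=R[X]/(\chi)$, and let $a\in B^*$ be the class of $X$. Then the group $\Gamma=\langle t_{12}(R),t_{21}(aR)\rangle\le\SL_2(B)$ contains $t_{12}(B)$ and $t_{21}(B)$.
\end{lem}
\begin{proof}
The elements $a,\ldots,a^r$ form a basis of $B$. So each column in $B^2$ is uniquely of the form $(P(a),Q(a))^T$, where $P,Q\in R[X]$ have degree at most $r$, $P(0)=1$ and $Q(0)=0$. Call the column {\it regular} if $(P,Q)=(P_r,Q_r)$ for a sequence
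$$
P_0=1,\quad Q_0=0,\qquad Q_j=Q_{j-1}+b_jXP_{j-1},\qquad P_j=P_{j-1}+c_jQ_j,
$$
with all $b_j,c_j\in R^*$. Regular columns lie in the $\Gamma$-orbit of $(1,0)^T$.

In such a sequence $P_j$ and $Q_j$ have degree $j$ and invertible leading coefficients for $j\ge1$. Conversely, starting from $(P,Q)$, we can run the recursion backwards: $c_j$ and then $b_j$ are recovered as ratios of leading coefficients. The column is regular exactly when all the coefficients met in this process are invertible. Hence the parameters $b_j,c_j$ are unique, and a column is regular if and only if it is regular modulo every maximal ideal of $R$.

Let $\eps\in B^*$. Over a residue field with $q$ elements, the proportion of regular columns is $(1-1/q)^{2r}\ge1-2r/q>1/2$. Over an infinite residue field they form a nonempty Zariski open set. So over each residue field there is a column $y$ such that both $y$ and $\eps y$ are regular. By the Chinese remainder theorem there is such a column over $R$.

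Write $y=\gamma(1,0)^T$ and $\eps y=\gamma'(1,0)^T$ with $\gamma,\gamma'\in\Gamma$. Then
$$
\gamma^{-1}\gamma'=\begin{pmatrix}\eps&*\\0&\eps^{-1}\end{pmatrix},
$$
and conjugation by this matrix shows that $t_{12}(\eps^2R)\le\Gamma$.

Given $b\in B$, apply (U) to the product of $c$ and the norms of $c\pm b$, a monic polynomial in $c$ of degree $2r+1$. We get $c\in R^*$ with $c\pm b\in B^*$. Since $4cb=(c+b)^2-(c-b)^2$, it follows that $t_{12}(b)\in\Gamma$. Finally, the antidiagonal matrix $t_{12}(-a^{-1})t_{21}(a)t_{12}(-a^{-1})\in\Gamma$ conjugates $t_{12}(B)$ onto $t_{21}(B)$.
\end{proof}

\subsection{Extraction from the subgroups $U^\pm$}

In the next two lemmas and in Proposition~\ref{extract}, $H$ is any subgroup of $\GL_N(R)$ that contains $E_\delta$. For $i\ne0$ put
$$
P_i(H)=\{z\in\g_i\colon\exp z\in H\}.
$$

\begin{lem}\label{unip}
The sets $P_i=P_i(H)$ are $R$-submodules, and $H\cap U^\pm=\exp(P_{\pm1}+P_{\pm2})$.
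\end{lem}
\begin{proof}
By symmetry, it suffices to consider $U^+$. Conjugation by $d(\eps)$ shows that $\eps^iP_i=P_i$. The additive group $P_2$ is therefore a submodule. If $u=\exp(z_1+z_2)\in H$ with $z_i\in\g_i$, then
$$
u\cdot{}^{d(-1)}u=\exp(2z_2)\in H.
$$
Hence $z_2\in P_2$, and then $z_1\in P_1$. Applied to $u=\exp z\exp z'$, this shows that $P_1$ is closed under addition. Being invariant under units, it is a submodule.
\end{proof}

\subsection{Extraction from the big cell}

Let $\Delta(g)$ be the product of the lower right minors of $g$ of orders $r$ and $N-r$. If $g\in\GL_N(R)$ and $\Delta(g)\in R^*$, then Gaussian elimination gives $g=u\,c\,u^-$, where $u\in U^+$, $u^-\in U^-$, and $c$ is block-diagonal.

\begin{lem}\label{cell}
If $g=u\,c\,u^-$ belongs to $H$, then so do $u$, $c$ and $u^-$.
\end{lem}
\begin{proof}
The element $u$ commutes with $e$, and $u^-$ commutes with $f$. Since $H$ contains $X_\delta$ and ${}^gX_{-\delta}$, the group $u^{-1}Hu$ contains $1+Re$ and $1+R\,{}^cf$.

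The only nonzero block of ${}^cf$ is a matrix $a\in\GL_r(R)$ in the lower left corner. Let $\chi$ be its characteristic polynomial, and let $B=R[X]/(\chi)$. Substituting $a$ for $X$ and filling the four corner blocks, we get a homomorphism $\SL_2(B)\to\GL_N(R)$. By Lemma~\ref{dickson}, the group $u^{-1}Hu$ contains the images of $t_{12}(B)$ and $t_{21}(B)$. In particular, it contains $E_\delta$, and so ${}^ud(2)\in H$.

Write $u=\exp(z_1+z_2)$ with $z_i\in\g_i$. Then
$$
[u,d(2)]=\exp(-z_1-3z_2)\in H,
$$
and $u\in H$ by Lemma~\ref{unip}. Now $cu^-\in H$. Since $c$ commutes with $d(1/2)$, it follows that $(u^-)^{-1}d(1/2)u^-\in H$. The same computation in $U^-$ gives $u^-\in H$, and hence $c\in H$.
\end{proof}

\begin{prop}\label{extract}
Let $\X$ be a root set for $H$, and let $\sigma$ be its span. Then:
\begin{enumerate}
\item $P_i(H)=\sigma_i$ for all $i\ne0$;
\item for each $x\in\X$, the group $1+Rx$ normalises $\langle H\cap U^+,H\cap U^-\rangle$.
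\end{enumerate}
\end{prop}
\begin{proof}
For $x\in\X$, the polynomial $\Delta_x(\xi)=\Delta(1+\xi x)$ has degree at most $N$ and constant term~$1$.

(1) The inclusion $P_i\sub\sigma_i$ follows from the second formula in \eqref{ad}. For the converse, put
$$
\mathfrak m=P_{-2}+P_{-1}+\g_0+\g_1+\g_2.
$$
Let $g\in H$ and $\Delta(g)\in R^*$. By Lemma~\ref{cell} we can write $g=c\,u\,u^-$ with all three factors in $H$. Here $u=\exp(z_1+z_2)$ with $z_i\in P_i$. The components of ${}^uf$ in degrees $-2$ and $-1$ are $f$ and $[z_1,f]={}^{w_\delta}z_1$, so ${}^uf\in\mathfrak m$. The element $c$ preserves $\mathfrak m$, and therefore ${}^gf\in\mathfrak m$.

By (U), there are $\xi_1,\xi_2$ with $\xi_1\xi_2(\xi_1-\xi_2)\Delta_x(\xi_1)\Delta_x(\xi_2)\in R^*$. Taking $g=1+\xi_jx$ and using \eqref{sq}, we get
$$
[x,f]-\xi_j\,xfx\in\mathfrak m,\qquad j=1,2.
$$
Hence $[x,f]\in\mathfrak m$ for all $x\in\X$, that is, $[\sigma,f]\sub\mathfrak m$. Now $\sigma_{-1}={}^{w_\delta}\sigma_1=[\sigma_1,f]$, and every $y\in\sigma_{-2}$ equals $-\frac12[[e,y],f]$. So $\sigma_i\sub P_i$ for $i<0$. Conjugation by $w_\delta$ gives the case $i>0$.

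(2) By Lemma~\ref{cell}, every $g\in H$ with $\Delta(g)\in R^*$ normalises the group in question. Given $\xi\in R$, use (U) to find $\xi'$ with $\Delta_x(\xi')\Delta_x(\xi-\xi')\in R^*$. Then $1+\xi x=(1+\xi'x)(1+(\xi-\xi')x)$ is a product of two such elements.
\end{proof}

\begin{cor}\label{normlev}
Let $H$ be an overgroup of $E(R)$, and let $\sigma=\lev(H)$. Then $E(\sigma)=\langle H\cap U^+,H\cap U^-\rangle\le H$, and $\lev(\Norm(H))=\sigma$.
\end{cor}
\begin{proof}
The first claim follows from Proposition~\ref{extract} and Lemma~\ref{unip}. The conjugates of $e$ under $\Norm(H)$ form another root set for $H$. So $\lev(\Norm(H))$ and $\sigma$ have the same components $P_i(H)$ in nonzero degrees. They coincide by Item 2 of Lemma~\ref{level}.
\end{proof}

\section{Finishing the proof of Theorem~\ref{semilocal}}

Let $H$ be an overgroup and $\sigma=\lev(H)$. By Corollary~\ref{normlev} and the definition of the level,
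$$
E(\sigma)\le H\le S(\sigma).
$$
By Item 3 of Lemma~\ref{level}, no other level satisfies these inclusions. It remains to prove that for every level $\sigma$ the group $F=E(\sigma)$ is full and has normaliser $S(\sigma)$.

Let $F_0$ be the normal closure of $E(R)$ in $F$. Since $F_0\le F\le\Norm(F_0)$, Corollary~\ref{normlev} gives $\lev(F_0)=\sigma$, and then $F\le F_0$. Thus $F$ is full. The same corollary gives $\lev(\Norm(F))=\sigma$, whence $\Norm(F)\le S(\sigma)$.

Conversely, let $g\in S(\sigma)$ and $F'={}^gF$. Apply Item 2 of Proposition~\ref{extract} to the group $S(\sigma)$, which has level $\sigma$. It shows that $g^{-1}X_{\pm\delta}\,g$ normalises $F$. Hence $E_\delta$ normalises $F'$, and $H'=F'E_\delta$ is a subgroup of $S(\sigma)$.

The $H'$-conjugates of $e$ and of ${}^ge$ form a root set for $H'$. Its span lies in $\sigma$ and contains ${}^g\lev(F)=\sigma$. By Item 1 of Proposition~\ref{extract}, we get $F\le H'$.

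The quotient $H'/F'$ is an image of $E_\delta$, so $d(-1)$ is central in it. Therefore
$$
\exp z=[\exp(z/2),d(-1)]\in F'\qquad\text{for all }z\in\sigma_{\pm1}.
$$
Since $l\ge2$ and $\delta$ is long, Lemma~\ref{roots} provides a root $\alpha$ with $\langle\alpha,\delta^\vee\rangle=1$. Then $\beta=\delta-\alpha$ is a root with the same property, and $X_\alpha,X_\beta\le F'$. We have
$$
[x_\alpha(\xi),x_\beta(1)]=x_\delta(c\xi),\qquad c\in\{\pm1,\pm2\}.
$$
So $X_\delta\le F'$, and in the same way $X_{-\delta}\le F'$. Thus $H'=F'$, and $F\le{}^gF$. Replacing $g$ by $g^{-1}$, we conclude that $g\in\Norm(F)$.\qed

\end{document}
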